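\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\id}{\operatorname{id}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tp}{\operatorname{ga-tp}}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathfrak C}
\newcommand{\N}{\mathfrak N}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\conc}{{}^\frown}

\begin{document}

\title{Many Models for Unsuperstable Tame Abstract Elementary Classes}
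\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Shelah's nonstructure theorem for unsuperstable theories to
tame abstract elementary classes, in ZFC. Let $\K$ be $\LS(\K)$-tame,
with amalgamation, joint embedding and no maximal models, and put
$H_1=\beth_{(2^{\LS(\K)})^+}$. We prove:

\begin{theorem}\label{main1}
If $\K$ has fewer than $2^\lambda$ models in one regular cardinal
$\lambda>H_1$, then $\K$ is Galois-stable and $\kappa_\mu(\K)=\omega$
for every stability cardinal $\mu\geq\beth_{H_1}$.
\end{theorem}

\begin{theorem}\label{main2}
If $\K$ is $\aleph_0$-tame and not superstable, then in every regular
$\lambda>H_1$ it has $2^\lambda$ models, none of which embeds into another.
\end{theorem}

Both theorems come from a construction of Ehrenfeucht--Mostowski models
over trees with $\omega+1$ levels which needs no large cardinal. For
$\aleph_0$-tame classes it also characterizes superstability by the
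absence of a tree, a problem left open by Grossberg and Vasey.
\end{abstract}

\maketitle

\section*{Introduction}

An unsuperstable first-order theory $T$ has $2^\lambda$ models in every
$\lambda>|T|$. This theorem of Shelah (\cite[Chapter VIII]{Shc}, see also
\cite{Sh331}) is what makes superstability a dividing line. Its proof
finds a tree with $\omega+1$ levels in a model of $T$, makes the tree
indiscernible by compactness, and codes stationary sets by choosing
which branches to keep.

For abstract elementary classes (AECs) much is known about the good side
of this line. Grossberg and VanDieren \cite{GrVa} isolated tameness and
developed splitting in tame classes. By work of Grossberg and Vasey
\cite{GrVy} and of Vasey \cite{Vy3}, the usual definitions of
superstability are equivalent for stable tame classes with a monster
model. Superstability follows from categoricity in a large cardinal
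(\cite{Sh394}, \cite{ShVi}), and a proof of the eventual categoricity
conjecture itself has recently appeared in the preprint \cite{OA}.

Less is known about the bad side. The order property gives many models
(\cite{Sh300}, \cite{Sh394}), so the issue is the stable unsuperstable
classes. There are results in special frameworks, such as homogeneous
model theory \cite{HySh}. For tame classes, Grossberg and Vasey record
in the introduction of \cite{GrVy} that they know no analogue of the
first-order characterization of superstability by trees.

The obstacle is the top level of the tree. Indiscernible trees of height
$\omega$ can be obtained from the Erd\H os--Rado theorem. Baldwin and
Shelah \cite{BaSh} and Boney \cite{Bo} use them to count types. To count
models one needs an element at the end of each chosen branch, and Boney
notes that he knows no Erd\H os--Rado theorem for trees of greater
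height. The closest earlier result is that of Grossberg and Shelah
\cite{GrSh}. They obtain many models of a sentence of
$L_{\kappa^+,\omega}$ from a tree, defined by formulas, whose branching
is a Ramsey cardinal.

In this paper the Ramsey cardinal is replaced by amalgamation and
stability, and the tree is built rather than assumed. The starting point
is the method of \cite{GrVa}. Tameness makes every instance of splitting
small. A long splitting chain can then be rearranged into an order, and
a non-splitting type generates a Morley sequence. Here we rearrange a
splitting chain of length $\omega$ into a tree whose nodes are chosen
like the terms of a Morley sequence. The top level is added afterwards
by an extension theorem (Theorem \ref{extension}) which uses no
partition relation for infinite branches.

Two limitations should be stated. In a singular $\lambda$ we get
$2^\sigma$ models for each large regular $\sigma<\lambda$, and we do not
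claim $2^\lambda$. Also, for a general tame class Theorem \ref{main1}
controls chains of countable cofinality, which is what the equation
$\kappa_\mu(\K)=\omega$ of \cite{GrVa} expresses. Passing to chains of
every cofinality uses a locality property, which holds in all
$\aleph_0$-tame classes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\bigskip
\section{Background}\label{s:background}

A general reference is \cite{Ba}. We write $\leq$ for the strong submodel
relation, and all embeddings of models are $\K$-embeddings. Put
$\chi=\LS(\K)$, with the vocabulary of size at most $\chi$. Put
$H(\mu)=\beth_{(2^\mu)^+}$ and $H_1=H(\chi)$.

\begin{assumption}\label{global}
Throughout, $\K$ is an AEC with amalgamation, joint embedding and no
maximal models, and $\K$ is $\chi$-tame: two distinct Galois-types of
elements over a model differ over a submodel of size at most $\chi$.
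\end{assumption}

\begin{notation}
We work in the monster model $\C$. We write $\bar a\equiv_A\bar b$ if an
automorphism of $\C$ fixes $A$ pointwise and maps $\bar a$ to $\bar b$,
and we omit $A$ when it is empty. Tuples may be infinite. An embedding
$f:M\to\C$ is regarded as the tuple $\langle f(b)\mid b\in M\rangle$, so
that expressions such as $a\,f\equiv a\,\id_M$ make sense.
\end{notation}

For $\mu\geq\chi$ there are at most $2^\mu$ types of $\mu$-tuples over a
set of size $\mu$. We use saturation in its model-homogeneous form: $V$
is \emph{$\Lambda^+$-saturated} if for all $A\subseteq V$ and
$B\subseteq\C$ of size at most $\Lambda$, some automorphism fixes $A$
pointwise and carries $B$ into $V$. \emph{Stable} means Galois-stable in
some cardinal $\geq\chi$.

\begin{definition}
Let $C\leq N$. The type $\tp(a/N)$ \emph{splits} over $C$ if there are
$N_1$ with $C\leq N_1\leq N$ and an embedding $f:N_1\to N$ fixing $C$
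such that $a\,f\not\equiv a\,\id_{N_1}$.
\end{definition}

By tameness $N_1$ can be taken of size at most $\|C\|+\chi$. So this is
the $\mu$-splitting of \cite{Sh394} for any $\mu\geq\|C\|+\chi$. A type
which splits over $C$ splits over every submodel of $C$.

\begin{fact}\label{basic}
\begin{enumerate}
\item \cite[Theorem 4.13]{Vy2} If $\K$ is stable, there is $\mu_0$ with
$\chi\leq\mu_0<H_1$ such that $\K$ is stable in $\mu_0$ and in every
infinite $\lambda=\lambda^{\mu_0}$.
\item \cite[Theorem 2.12]{GrVa} If $\K$ is stable in $\mu$, every model of
size $\mu$ has a universal extension of size $\mu$.
\item \cite[Claim 3.3]{Sh394}, \cite[Fact 4.6]{GrVa} If $\K$ is stable in
$\mu$, then for all $a$ and $N$ there is $C\leq N$ of size at most $\mu$
over which $\tp(a/N)$ does not split.
\item \cite[\S6]{GrVa}, \cite[\S3]{Vy3} Let $M_0\leq M_1\leq M$ have size
$\mu$, with $M_1$ universal over $M_0$. A type over $M_1$ which does not
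split over $M_0$ has exactly one extension to $M$ which does not split
over $M_0$.
\end{enumerate}
\end{fact}

\begin{definition}
Let $\K$ be stable in $\mu$. A chain $\langle M_i\mid i<\delta\rangle$ in
$\K_\mu$ is \emph{universal} if each $M_{i+1}$ is universal over $M_i$.
We say that $\K$ has \emph{local character at $\delta$ in $\mu$} if each
type over the union of such a chain does not split over some $M_i$.
Following \cite[Definition 4.3]{GrVa}, $\kappa_\mu(\K)=\omega$ means local
character at $\omega$ in $\mu$. The class is \emph{superstable} if, for
some stability cardinal $\mu$, it has local character in $\mu$ at every
limit $\delta<\mu^+$.
\end{definition}

\begin{fact}[{\cite[5.5 and 5.6]{Vy1}}]\label{transfer}
If $\K$ is stable in each term of an increasing sequence
$\langle\lambda_n\mid n<\omega\rangle$ and
$\kappa_{\lambda_0}(\K)=\omega$, then $\K$ is stable in
$\sup_n\lambda_n$. If $\K$ is superstable, it is stable in all
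sufficiently large cardinals.
\end{fact}

It is convenient to treat Ehrenfeucht--Mostowski constructions as
functors, as in \cite{Bo}.

\begin{definition}
Let $\mathcal I$ be a class of index structures closed under
substructures. A \emph{system of size $\mu$} on $\mathcal I$ is a functor
$F$ from $\mathcal I$, with embeddings, to $\K$, such that
$\|F(u)\|\leq\mu$ for finite $u$ and each $F(I)$ is the union of the
images of the $F(u)$ for finite $u\subseteq I$. A \emph{linear system}
is a system on linear orders.
\end{definition}

A functor on the finite members of $\mathcal I$ extends to a system by
direct limits, and the same holds for natural embeddings between
functors. Once $F(I)$ has been placed in $\C$, we identify $F(J)$ with
its image for all $J\subseteq I$.

\begin{fact}[Morley's method; \cite{Mo}, {\cite[Appendix A]{Ba}}]
\label{extract}
Let $\mu\geq\chi$ and $\Theta\geq H(\mu)$. For finite $w\subseteq\Theta$
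let $N_w\leq\C$ be models of size at most $\mu$, increasing with $w$, and
let $\bar c_w$ be a tuple from $N_w$ whose length is at most $\mu$ and
depends only on $|w|$. Then there is a linear system $\Psi$ of size
$\mu$, with tuples $\bar c_w$ in $\Psi(w)$ that are natural in the finite
order $w$, such that for each $n$ the configuration
$\langle\Psi(w),\bar c_w\mid w\subseteq n\rangle$ is isomorphic to
$\langle N_w,\bar c_w\mid w\subseteq v\rangle$ for some $v\in[\Theta]^n$.
\end{fact}

To see this in the usual form, enumerate the $N_w$ and colour $v$ by the
isomorphism type of its enumerated configuration. There are at most
$2^\mu$ colours. We say that $\Psi$ is \emph{extracted}. If only the
tuples are given, the $N_w$ can be chosen by induction on $|w|$. The
tuples will often list embeddings. Every equation between these
embeddings which holds throughout $\Theta$ then holds in $\Psi$.

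The next lemma is standard; compare \cite[\S4]{Sh394}.

\begin{lemma}\label{count}
Let $\K$ be stable, let $\mu_0$ be as in Fact \ref{basic}(1), and let
$\mu\geq\mu_0$.
\begin{enumerate}
\item There are at most $2^\mu$ types of $\mu$-tuples over a model of size
at most $2^\mu$.
\item There are no tuples $\bar x_i,\bar y_i$ ($i<H(\mu)$) of length at
most $\mu$ such that $\bar x_i\bar y_j\not\equiv\bar x_j\bar y_i$ for all
$i<j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The class is stable in $2^\mu$. A universal extension of size $2^\mu$
realizes all these types and has only $2^\mu$ such tuples.

(2) Otherwise extract a linear system $\Psi$ with the same property. Take
a dense order $X$ with a dense subset $Y$ such that $|Y|=2^\mu<|X|$. If
$s<t<s'$ and $t\in Y$, then
$\bar x_s\bar y_t\not\equiv\bar x_{s'}\bar y_t$. So the $\bar x_s$ have
distinct types over $\Psi(Y)$, contrary to (1).
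\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\bigskip
\section{Branching Systems and Many Models}\label{s:branching}

This section introduces the tree property that we use and shows that it
gives many models. We describe a tree by its set of branches.

\begin{definition}
A \emph{tree} is a linear order $T$ with a symmetric function
$d:T^2\to\omega+1$ such that $d(x,y)=\omega$ iff $x=y$, and
$d(x,z)=\min\{d(x,y),d(y,z)\}$ whenever $x<y<z$. Embeddings preserve $<$
and $d$. We let $\T_m$ be the class of trees in which $d(x,y)<m$ for all
$x\neq y$, and we write $1$ for the one-point tree.
\end{definition}

A set of sequences of one length $\leq\omega$ is a tree under the
lexicographic order, with $d$ the first place of difference. For example
${}^m\Theta\in\T_m$.

For $k\leq\omega$ the relation $d(x,y)\geq k$ is an equivalence relation
with convex classes. The \emph{node} $x|k$ is the class of $x$, labelled
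by its length $k$. It is an \emph{initial part} of $y|l$ if $k\leq l$ and
$d(x,y)\geq k$. If neither of $x|k$ and $y|l$ is an initial part of the
other, we order them as $x$ and $y$ are ordered. This gives two linear
orders, both functorial in $T$:
\begin{itemize}
\item $T^*$ consists of the nodes of length $1\leq k<\omega$, with initial
parts coming first. Its suborder of nodes of length at most $m$ is
$T^*_m$.
\item $T^{\mathrm{kb}}$ consists of the nodes of length
$1\leq k\leq\omega$, with initial parts coming last (the Kleene--Brouwer
order).
\end{itemize}

\begin{definition}\label{branching}
A \emph{branching system} of size $\mu\geq\chi$ consists of a system $G$
of size $\mu$ on trees, an element $a\in G(1)$ and tuples $\bar b_k$
($k<\omega$) from $G(1)$ of length at most $\mu$, with the following
properties. For $x\in T$ let $a_x$ and $\bar b_{x,k}$ be their images in
$G(\{x\})\leq G(T)$, and let
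$\bar b_x=\langle\bar b_{x,k}\mid k<\omega\rangle$. Then
\begin{enumerate}
\item if $d(x,y)\geq k$ then $\bar b_{x,k}=\bar b_{y,k}$;
\item if $x<y$ then $a_y\bar b_x\not\equiv a_y\bar b_y$.
\end{enumerate}
\end{definition}

In $G({}^\omega\lambda)$ we write $\bar b_\rho$ for the common value of
$\bar b_{x,k}$ over all $x$ extending $\rho\in{}^k\lambda$. Let
$Q_\lambda$ be the set of eventually zero sequences in
${}^\omega\lambda$. All the $\bar b_\rho$ lie in $G(Q_\lambda)$.

\begin{proposition}\label{unstab}
If $\K$ has a branching system of size $\mu$, then it is unstable in every
$\lambda\geq\mu$ with $\lambda^{\aleph_0}>\lambda$.
\end{proposition}

\begin{proof}
For $x<y$ in ${}^\omega\lambda$ we have
$a_x\bar b_x\equiv a_y\bar b_y\not\equiv a_y\bar b_x$. So the $a_x$ have
distinct types over $G(Q_\lambda)$, which has size at most $\lambda$.
\end{proof}

The next proof adapts Shelah's argument for regular cardinals in
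\cite[Chapter VIII]{Shc}. The changes are that the tuples are infinite
and that whole branches have to be compared.

\begin{theorem}\label{many}
Suppose $\K$ has a branching system of size $\mu$, and
$2^\mu<\sigma\leq\lambda$ with $\sigma$ regular. Then $\K$ has $2^\sigma$
models of size $\lambda$, none of which embeds into another.
\end{theorem}

\begin{proof}
Place $G({}^\omega\lambda)$ in $\C$. For each $\delta<\sigma$ of
cofinality $\omega$ fix an increasing sequence
$\eta_\delta\in{}^\omega\delta$ with limit $\delta$. For a set $S$ of such
ordinals put
\[
T_S=Q_\lambda\cup\{\eta_\delta\mid\delta\in S\},\qquad M_S=G(T_S).
\]
The $a_x$ are distinct, so $\|M_S\|=\lambda$. By splitting the ordinals of
cofinality $\omega$ into $\sigma$ stationary sets we get $2^\sigma$ sets
$S$ such that $S\setminus S'$ is stationary for any two of them. Suppose
that $S\setminus S'$ is stationary and $f:M_S\to M_{S'}$ is an embedding.

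For $\rho\in{}^{<\omega}\sigma$ choose a $\mu$-tuple $\bar y_\rho$ from
$T_{S'}$ with $f(\bar b_\rho)$ contained in $G(\ran\bar y_\rho)$. Fix an
enumeration of $G(u)$ for each isomorphism type of finite tree $u$. Each
entry of $f(\bar b_\rho)$ is then described by a finite set of positions
in $\bar y_\rho$ and an ordinal below $\mu$. Let $t_\rho$ be the list of
these descriptions.

Choose an elementary submodel $\N$ of a large $V_\vartheta$ which contains
all these objects, with $2^\mu+1\subseteq\N$ and
$\N\cap\sigma=\delta\in S\setminus S'$. Put $\eta=\eta_\delta$. Then
$\eta\notin\N$, but every $\eta\rest k$ is in $\N$. Choose a finite
$u\subseteq T_{S'}$ with $f(a_\eta)\in G(u)$. For $x\in u$ and
$y\in T_{S'}$ let $c_x(y)$ record $d(x,y)$ and the order between $x$
and $y$.

\begin{claim}
For each $x\in u$ some function $c_x^*\in\N$ on $T_{S'}$ agrees with $c_x$
on $T_{S'}\cap\N$.
\end{claim}

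\begin{proof}
This is clear if $x\in\N$. Suppose $x\notin\N$. Then some coordinate of
$x$ is outside $\N$. Indeed, if all coordinates were in $\N$, then $x$
would be eventually zero or equal to $\eta_\gamma$ with
$\gamma\leq\delta$. As $\delta\notin S'$ we would have $\gamma<\delta$, so
$x\in\N$ in both cases. Let $k$ be least with $x(k)\notin\N$, and let
$\beta$ be the least ordinal of $\N$ above $x(k)$. For $y\in\N$ we have
$y(k)\neq x(k)$, and $y(k)<x(k)$ iff $y(k)<\beta$. So $c_x(y)$ is computed
from $y$ and the parameters $x\rest k,\beta\in\N$.
\end{proof}

The \emph{pattern} of $\nu\in{}^\omega\sigma$ consists of the sequence
$\langle t_{\nu\rest k}\mid k<\omega\rangle$, the values of $d$ and $<$
among all entries of the tuples $\bar y_{\nu\rest k}$, and the values of
the functions $c^*_x$ on these entries. There are at most $2^\mu$ possible
patterns, so each belongs to $\N$. Hence the set $Z$ of those $\nu$ which
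have the same pattern as $\eta$ belongs to $\N$. Membership in $Z$ is a
conjunction of conditions on finite initial segments, so $Z$ has a
lexicographically least member $\nu$. Then $\nu\in\N$, and so $\nu<\eta$.

All entries of $\bar y_{\eta\rest k}$ and $\bar y_{\nu\rest k}$ lie in
$\N$. By the Claim, the map which fixes $u$ and sends
$\bar y_{\eta\rest k}$ to $\bar y_{\nu\rest k}$ for all $k$ is an
isomorphism of trees. Its image under $G$ fixes $f(a_\eta)$ and sends
$f(\bar b_\eta)$ to $f(\bar b_\nu)$. Therefore
$a_\eta\bar b_\eta\equiv a_\eta\bar b_\nu$, contrary to Definition
\ref{branching}(2).
\end{proof}

The unstable case is handled by the argument of
\cite[Theorem 4.13]{GrVa}. We include it because we need $a$ to be a
single element.

\begin{proposition}\label{unstable}
If $\K$ is not stable, it has a branching system of size $\chi$.
\end{proposition}

\begin{proof}
Let $\lambda=2^{2^{H_1}}$ and take $M$ of size $\lambda$ with more than
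$\lambda$ types over it. As $\lambda^{H_1}=\lambda$, we may assume that
$M$ is $H_1^+$-saturated.

Suppose that $C\subseteq M$ has size at most $H_1$ and that
$\bar u\equiv_C\bar v$ implies $c\bar u\equiv c\bar v$ for all
$\chi$-tuples from $M$. By tameness, $\tp(c/M)$ is then determined by $C$
and the function which sends the type of $\bar u$ over $C$ to the type of
$c\bar u$. There are at most $\lambda$ such pairs. So for some $c$ there
is no such $C$.

For $i<H_1$ choose $\bar u_i,\bar v_i,c_i$ in $M$ as follows. Let $C_i$ be
the set of all elements chosen earlier. Take
$\bar u_i\equiv_{C_i}\bar v_i$ with $c\bar u_i\not\equiv c\bar v_i$, and
then $c_i$ with the type of $c$ over $C_i\bar u_i\bar v_i$. For $i\neq j$
we get
\[
c_j\bar u_i\equiv c_j\bar v_i\iff j<i.
\]
Extract a linear system $\Psi$ with this property. Put
$G(T)=\Psi(T^{\mathrm{kb}})$, $a_x=c_{x|\omega}$ and
$\bar b_{x,k}=\bar u_{x|k}\bar v_{x|k}$ for $k\geq1$, with $\bar b_{x,0}$
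empty. If $x<y$ and $k=d(x,y)+1$, then $x|k<y|\omega<y|k$. So
$a_y\bar b_{x,k}\not\equiv a_y\bar b_{y,k}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\bigskip
\section{Extending Systems on Trees}\label{s:extension}

We now show that anything which can be placed above one branch can be
placed above all branches indiscernibly. This is the step which replaces
the Ramsey cardinal.

\begin{assumption}
In Sections \ref{s:extension}--\ref{s:morley}, $\K$ is stable and $\mu_0$
is as in Fact \ref{basic}(1).
\end{assumption}

\begin{theorem}\label{extension}
Let $\mu\geq\mu_0$, let $F$ be a system of size $\mu$ on trees, and let
$F(1)\leq N$ with $\|N\|\leq\mu$. There are a system $G$ of size $\mu$ on
trees, a natural embedding $F\to G$, and an embedding $N\to G(1)$ which
extends $F(1)\to G(1)$.
\end{theorem}

We will construct $G$ on $\T_m$ by induction on $m$. The following lemma
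is the inductive step. Increasing chains of linear systems, as in its
proof, go back to \cite{Sh394}.

\begin{lemma}\label{cover}
Let $F$ be as above, and let $G_m$ be a system of size $\mu$ on $\T_m$
with a natural embedding $F\to G_m$ there. Let $\Theta\geq\mu$ be a
cardinal and place $F({}^{m+1}\Theta)$ in $\C$. Then there are embeddings
$e_u:G_m(u)\to\C$, for the finite $u\subseteq{}^{m+1}\Theta$ which belong
to $\T_m$, such that $e_u$ is the identity on $F(u)$ and extends $e_{u'}$
for $u'\subseteq u$.
\end{lemma}

\begin{proof}
If $m=0$ then $|u|\leq1$. Choose $e_\emptyset$ by amalgamation. In our
application $G_0(\emptyset)=F(\emptyset)$, and then each $e_{\{x\}}$
exists by homogeneity of $\C$. We use the case $m=0$ only under this
additional hypothesis, which we take as part of the statement. From now on
$m\geq1$.

Let $R={}^{m-1}\Theta$, and let $\langle\rho_\beta\mid\beta<\Theta\rangle$
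list each member of $R$ $\Theta$ times. For $\alpha\leq\Theta$ and a
linear order $X$, placed after $\alpha$, define a tree in $\T_{m+1}$ by
\begin{align*}
T_\alpha(X)={}&\{\rho_\beta\conc\langle\beta,\ell\rangle\mid
\beta<\alpha,\ \ell<\Theta\}\\
&\cup\{\rho\conc\langle x,\ell\rangle\mid\rho\in R,\ x\in X,\
\ell<\Theta\}.
\end{align*}
A finite $u\subseteq T_\alpha(X)$ is \emph{$\alpha$-admissible} if
$u\in\T_m$ and all its points of the second kind have $\ell=0$. For
$\beta<\alpha$ we have
$T_\alpha(X)\subseteq T_\beta([\beta,\alpha)+X)$.

By induction on $\alpha\leq\Theta$ we construct linear systems
$\Psi_\alpha$ of size $\Theta$ with the following embeddings, all natural
in $X$:
\begin{enumerate}
\item an embedding $F(T_\alpha(X))\to\Psi_\alpha(X)$, treated as an
inclusion;
\item embeddings $e_u:G_m(u)\to\Psi_\alpha(X)$ for $\alpha$-admissible
$u$, which are the identity on $F(u)$ and cohere under inclusion;
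\item embeddings $\Psi_\beta([\beta,\alpha)+X)\to\Psi_\alpha(X)$ for
$\beta<\alpha$, which commute with each other, preserve $F(T_\alpha(X))$,
and preserve $e_u$ whenever $u$ is admissible for both $\beta$ and
$\alpha$.
\end{enumerate}
This suffices, since $T_\Theta(\emptyset)\cong{}^{m+1}\Theta$ and all its
finite subsets in $\T_m$ are $\Theta$-admissible. Let $Z=H(\Theta)$.

For $\alpha=0$ let $T^0$ be the set of points of $T_0(Z)$ with $\ell=0$.
Amalgamate $G_m(T^0)$ and $F(T_0(Z))$ over $F(T^0)$, and extract
$\Psi_0$ along $Z$.

For limit $\alpha$ let $\Psi_\alpha(X)$ be the direct limit of the models
$\Psi_\beta([\beta,\alpha)+X)$. An $\alpha$-admissible set is
$\beta$-admissible for all large $\beta<\alpha$, so (3) defines the $e_u$.

For the step from $\alpha$ to $\alpha+1$, place $\Psi_\alpha(1+Z)$ in $\C$
and identify the first point of $1+Z$ with $\alpha$. Put
\[
D=\Psi_\alpha(Z),\qquad S=T_\alpha(Z),\qquad
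t_\ell=\rho_\alpha\conc\langle\alpha,\ell\rangle\quad(\ell<\Theta).
\]
Thus $T_{\alpha+1}(Z)=S\cup\{t_\ell\mid\ell<\Theta\}$. The trees
$S\cup\{t_\ell\}$ are isomorphic over $S$. Let $\bar y_\ell$ enumerate
$F(S\cup\{t_\ell\})$, compatibly with these isomorphisms.

\begin{claim}\label{mix}
$\bar y_0\equiv_D\bar y_\ell$ for every $\ell<\Theta$.
\end{claim}

\begin{proof}
Suppose this fails for $\ell$. Let $\lambda=2^{|Z|}$ and work in
$\Psi_\alpha(\lambda+Z)$. For $b<\lambda$ and $k\in\{0,\ell\}$ let
$t_{b,k}=\rho_\alpha\conc\langle b,k\rangle$, where $b$ is taken in the
summand $\lambda$. Let $\bar y_{b,k}$ be the corresponding enumeration of
$F(S\cup\{t_{b,k}\})$, and let $\bar d$ enumerate $D$. By naturality,
$\bar d\,\bar y_{b,k}\equiv\bar d\,\bar y_k$.

For every $s:\lambda\to\{0,\ell\}$, the map which fixes $S$ and sends
$t_{b,s(b)}$ to $t_{b,0}$ for all $b$ is an isomorphism of trees. Extend
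its image under $F$ to an automorphism $\pi_s$ of $\C$. Then
\[
\pi_s(\bar d)\,\bar y_{b,0}\equiv\bar d\,\bar y_{s(b)}
\qquad(b<\lambda).
\]
So the tuples $\pi_s(\bar d)$ realize $2^\lambda$ types over
$F(S\cup\{t_{b,0}\mid b<\lambda\})$. This model has size at most
$\lambda$, and $\bar d$ has length at most $|Z|$. This contradicts Lemma
\ref{count}(1).
\end{proof}

Choose automorphisms $\sigma_\ell$ which fix $D$ and send $\bar y_0$ to
$\bar y_\ell$, with $\sigma_0=\id$. An $(\alpha+1)$-admissible
$u\subseteq T_{\alpha+1}(Z)$ contains at most one $t_\ell$, since
$u\in\T_m$. If it contains none, keep the old $e_u$, whose range lies in
$D$. If $t_\ell\in u$, let $j:u\to u^0$ be the isomorphism which replaces
$t_\ell$ by $t_0$. The set $u^0$ is $\alpha$-admissible, and we put
\[
e_u=\sigma_\ell\circ e_{u^0}\circ G_m(j).
\]
This is the identity on $F(u)$ because $\sigma_\ell(\bar y_0)=\bar y_\ell$.
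It extends $e_{u'}$ when $t_\ell\in u'\subseteq u$ by the coherence of the
old maps. It extends $e_{u'}$ when $t_\ell\notin u'\subseteq u$ because
$\sigma_\ell$ fixes $D$.

Now extract $\Psi_{\alpha+1}$ along $Z$. The tuple attached to a finite
$w\subseteq Z$ lists $\Psi_\alpha(1+w)$ and the maps $e_u$ for
$(\alpha+1)$-admissible $u\subseteq T_{\alpha+1}(w)$. Requirements
(1)--(3) are equations between these maps, each involving finitely many
points of $Z$, so they hold in $\Psi_{\alpha+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extension}]
Put $G_0(\emptyset)=F(\emptyset)$ and $G_0(1)=N$. Given $G_m$, apply Lemma
\ref{cover} with $\Theta=H(\mu)$. For finite $T\in\T_{m+1}$, each order
embedding $v:T^*_{m+1}\to\Theta$ induces an embedding of trees
\[
T\to{}^{m+1}\Theta,\qquad
x\mapsto\langle v(x|1),\dots,v(x|(m+1))\rangle ,
\]
and this is compatible with passing to subtrees. Attach to $\ran v$ the
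resulting embedding of $F(T)$ into $\C$ and, if $T\in\T_m$, the embedding
of $G_m(T)$ given by the lemma. There are only countably many finite trees
up to isomorphism, so we can extract a linear system $\Psi$ of size $\mu$.

Put $G_{m+1}(T)=\Psi(T^*_{m+1})$. The extracted maps give natural
embeddings $F\to G_{m+1}$ on $\T_{m+1}$ and $G_m\to G_{m+1}$ on $\T_m$,
which commute with $F\to G_m$. Every finite tree $T$ belongs to $\T_m$ for
all large $m$. Let $G(T)$ be the direct limit of the $G_m(T)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\bigskip
\section{Non-splitting for Chains of Models}\label{s:free}

The nodes of our tree will be models, so we need non-splitting for their
types. Tameness concerns only elements, and Fact \ref{basic}(3) applied to
a long tuple would ask for a base larger than the tuple. In this section
we find a chain in which each model is a base for the next. The use of the
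weak diamond to obtain uniqueness of amalgams is due to Shelah
(\cite{Sh88}, \cite{Sh576}). The instance that we need holds in ZFC.

\begin{notation}
Let $\theta$ be the least cardinal with $2^\theta>2^{\mu_0}$, and let
$\Lambda=H(\mu_0)$. Then $\theta$ is regular, $\mu_0<\theta\leq2^{\mu_0}$
and $2^{<\theta}=2^{\mu_0}$. In particular $H(\mu)=\Lambda$ whenever
$\mu_0\leq\mu<\theta$.
\end{notation}

\begin{fact}[Devlin and Shelah \cite{DeSh}]\label{wd}
Let $g_\eta:\theta\to2^{\mu_0}$ for $\eta\in{}^\theta2$, and let
$E\subseteq\theta$ be a club. There are $\delta\in E$ and
$\eta,\nu\in{}^\theta2$ with $\eta\rest\delta=\nu\rest\delta$,
$\eta(\delta)=0$, $\nu(\delta)=1$ and
$g_\eta\rest\delta=g_\nu\rest\delta$.
\end{fact}

We recall their argument, since \cite{DeSh} concentrates on
$\theta=\aleph_1$.

\begin{proof}
For a sequence $P=\langle\eta_i\mid i<\mu_0\rangle$ from ${}^\theta2$ put
\[
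P[\delta]=\langle(\eta_i\rest\delta,g_{\eta_i}\rest\delta)\mid
i<\mu_0\rangle,\qquad
P(\delta)=\langle\eta_i(\delta)\mid i<\mu_0\rangle .
\]
If the statement fails, then $P[\delta]$ determines $P(\delta)$ for
$\delta\in E$. There are at most $2^{\mu_0}$ objects $P[\delta]$, so we can
code them injectively by members of ${}^{\mu_0}2$. Given $P_0$, choose
$P_{n+1}$ so that for each $\delta\in E$ the value $P_{n+1}(\delta)$ codes
$P_n[\delta']$, where $\delta'$ is the next point of $E$. By induction on
$\delta\in E$, the sequence $\langle P_n[\min E]\mid n<\omega\rangle$
determines every $P_n[\delta]$, and hence $P_0$. Thus
$2^\theta\leq2^{\mu_0}$, a contradiction.
\end{proof}

For the rest of the section fix an increasing chain
$\langle W_n\mid n<\omega\rangle$ of $\Lambda^+$-saturated models, with
union $W$.

\begin{lemma}\label{bases}
For every $A\subseteq W$ of size less than $\theta$ there is an increasing
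chain of models $B_n\leq W_n$ of size less than $\theta$, with
$A\cap W_n\subseteq B_n$, such that for every $n$:
\begin{itemize}
\item[$(*)$] if $B_n\leq C\leq W_n$, $\|C\|<\theta$ and $f:C\to W_n$ is an
embedding which fixes $B_n$, then some automorphism of $\C$ extends $f$
and fixes $B_{n+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose not. We build chains $\langle B^\alpha_n\mid n<\omega\rangle$ for
$\alpha\leq\theta$, increasing and continuous in $\alpha$, with
$A\cap W_n\subseteq B_n^\alpha\leq W_n$ and with $\|B_n^\alpha\|<\theta$
for $\alpha<\theta$. At stage $\alpha<\theta$ the condition $(*)$ fails
for some $n(\alpha)$, $C_\alpha$ and $f_\alpha$. We put $C_\alpha$ and
$f_\alpha(C_\alpha)$ into $B^{\alpha+1}_{n(\alpha)}$.

For each $n$ define embeddings $h_{n,\rho}:B_n^\alpha\to\C$ for
$\rho\in{}^\alpha2$ and $\alpha\leq\theta$, increasing and continuous along
branches, so that for $\rho\in{}^\alpha2$ and $n=n(\alpha)$
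\[
h_{n,\rho\conc\langle0\rangle}\rest C_\alpha
=h_{n,\rho\conc\langle1\rangle}\circ f_\alpha .
\]
This is possible: choose $h_{n,\rho\conc\langle1\rangle}$ first, and note
that the right side extends $h_{n,\rho}$ because $f_\alpha$ fixes
$B_n^\alpha$.

As $2^{<\theta}=2^{\mu_0}$, all the ranges lie in one model $M$ of size
$2^{\mu_0}$. Let $M^*$ be universal over $M$ and of the same size. For
$\eta\in{}^\theta2$ extend $h_{n,\eta}$ to an automorphism
$\hat h_{n,\eta}$ which carries $B^\theta_{n+1}$ into $M^*$.

List the pairs $(n,b)$ with $b\in B^\theta_{n+1}$ as
$\langle(n_j,b_j)\mid j<\theta\rangle$, allowing repetitions, and put
$g_\eta(j)=\hat h_{n_j,\eta}(b_j)$. Let $E$ be the club of $\delta$ such
that every pair with $b\in B^\delta_{n+1}$ is listed before $\delta$. Take
$\delta,\eta,\nu$ from Fact \ref{wd} and let $n=n(\delta)$. Then
$\hat h_{n,\nu}^{-1}\circ\hat h_{n,\eta}$ fixes $B^\delta_{n+1}$ and
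extends $f_\delta$. This contradicts the choice of $f_\delta$.
\end{proof}

Fix such a chain $\langle B_n\rangle$ and put
$\mu=\mu_0+\sup_n\|B_n\|<\theta$.

\begin{definition}
An embedding $g':B_{n+1}\to\C$ is \emph{free over} a set $P$ if some
automorphism $h$ satisfies $h\circ g'=\id_{B_{n+1}}$ and
$h(P)\subseteq W_n$.
\end{definition}

Freeness is preserved by automorphisms and by shrinking $P$. The identity
of $B_{n+1}$ is free over $W_n$.

\begin{lemma}\label{free}
Let $g:B_n\to\C$ be an embedding and let $g(B_n)\subseteq P$.
\begin{enumerate}
\item If $|P|\leq\Lambda$, then $g$ has an extension to $B_{n+1}$ which is
free over $P$.
\item If $|P|\leq\mu$, any two such extensions $g',g''$ satisfy
$g'\equiv_Pg''$.
\item If $|P|\leq\mu$ and $g$ maps into a $\Lambda^+$-saturated model $V$,
then some such extension maps into $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By saturation there is an automorphism $h$ with $h\circ g=\id_{B_n}$
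and $h(P)\subseteq W_n$. Take $h^{-1}\rest B_{n+1}$.

(2) Let $h'$ and $h''$ witness freeness, and take $C\leq W_n$ of size at
most $\mu$ containing $h'(P)$. Let $k$ be an automorphism which fixes
$h''(P)$ and carries $h''h'^{-1}(C)$ into $W_n$. Then
$f=kh''h'^{-1}\rest C$ maps $C$ into $W_n$ and fixes $B_n$. By $(*)$ it
extends to an automorphism $\hat f$ fixing $B_{n+1}$. Now
$h''^{-1}\hat fh'$ fixes $P$ and sends $g'$ to $g''$.

(3) Suppose not, and let $\bar p$ enumerate $P$. For $i<\Lambda$ choose a
tuple $\bar p_i$ from $V$ and an extension $g_i:B_{n+1}\to V$ of $g$ as
follows. Let $\bar p_i$ have the type of $\bar p$ over $g(B_n)$ together
with the ranges of the earlier $g_j$. Using (1) and the saturation of $V$,
let $g_i$ be free over $\bigcup_{j\leq i}\bar p_j$.

Let $i<j$. Then $g_j$ is free over $\bar p_i$. On the other hand
$g_i\,\bar p_j\equiv g_i\,\bar p$, so $g_i$ is not free over $\bar p_j$.
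Hence $g_i\,\bar p_j\not\equiv g_j\,\bar p_i$, contrary to Lemma
\ref{count}(2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\bigskip
\section{Morley Trees}\label{s:morley}

We can now turn a splitting chain into a branching system. First we
produce a type over a linear system which no finite set of indices
controls. An increasing map $r:\omega\to\omega$ gives an embedding
$\Phi(r)$ of $\Phi(\omega)$ into itself, which we regard as a tuple.

\begin{lemma}\label{support}
Let $\langle W_n\mid n<\omega\rangle$ be an increasing chain of
$\Lambda^+$-saturated models with union $W$, and suppose that $\tp(c/W)$
splits over every $W_n$. Then there are $\mu$ with $\mu_0\leq\mu<\theta$,
a linear system $\Phi$ of size $\mu$ with $\Phi(\omega)\leq\C$, and an
element $a$ with the following property. For every $n$ there are
increasing $r,r':\omega\to\omega$ such that $r\rest n=r'\rest n$ and
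$a\,\Phi(r)\not\equiv a\,\Phi(r')$.
\end{lemma}

\begin{proof}
By Fact \ref{basic}(3) choose $C_n\leq W_n$ of size at most $\mu_0$ over
which $\tp(c/W_n)$ does not split. The type $\tp(c/W)$ splits over $C_n$.
By tameness this is witnessed by an embedding $k_n:A_n\to W$ with
$\|A_n\|\leq\mu_0$. Apply Lemma \ref{bases} to the union of all $A_n$ and
$k_n(A_n)$. Let $\langle B_n\rangle$ and $\mu$ be as in Section
\ref{s:free}, and put $B=\bigcup_nB_n$. Note that $C_n\subseteq B_n$.

\begin{claim}\label{bounded}
If $f:B\to W_n$ is an embedding which fixes $B_n$, then
$c\,f\not\equiv c\,\id_B$.
\end{claim}

\begin{proof}
Otherwise
$c\,(f\rest A_n)\equiv c\,\id_{A_n}\not\equiv c\,k_n\equiv c\,(f\circ k_n)$.
Then $fk_nf^{-1}:f(A_n)\to W_n$ witnesses that $\tp(c/W_n)$ splits over
$C_n$.
\end{proof}

For finite $w\subseteq\Lambda$ we define embeddings $g_w:B_{|w|}\to\C$ and
models $N_w$ of size $\mu$ which contain $\ran g_w$ and increase with $w$.
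Let $g_\emptyset$ be the identity and choose $N_\emptyset$. At stage
$\alpha<\Lambda$, for each finite $w\subseteq\alpha$, use Lemma
\ref{free}(1) to extend $g_w$ to a map $g_{w\cup\{\alpha\}}$ which is free
over $\bigcup\{N_v\mid v\subseteq\alpha\text{ finite}\}$. Then choose the
models $N_{w\cup\{\alpha\}}$ by induction on $|w|$.

Since $H(\mu)=\Lambda$, we can extract a linear system $\Phi$ of size
$\mu$. Place $\Phi(\omega)$ in $\C$. It comes with embeddings
$g_w:B_{|w|}\to\Phi(w)$ such that
\begin{itemize}
\item[$(\dagger)$] for $w\subseteq j<\omega$, the map $g_{w\cup\{j\}}$
extends $g_w$ and is free over $\Phi(j)$.
\end{itemize}

Divide $\omega$ into consecutive blocks, the $k$-th of which is
\[
t_{0,k}<t_{1,k}<\dots<t_{k,k}<s_k .
\]
Define increasing sequences
\[
r=\langle s_0,s_1,\dots\rangle,\qquad
r_n=\langle s_0,\dots,s_{n-1},t_{n,n},t_{n,n+1},\dots\rangle ,
\]
and write $r[k]$ and $r_n[k]$ for the sets of their first $k$ terms. We
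will embed $\Phi(\omega)$ into $W$ so that the copy of $B$ along $r$ goes
to $B$ itself, while the copy along $r_n$ stays inside $W_n$.

We construct an embedding $h$ on $\Phi(j)$ by induction on $j$. When $j$
is the first point of block $k$ we require
\begin{enumerate}
\item $h(\Phi(j))\subseteq W_k$;
\item $h\circ g_{r[k]}=\id_{B_k}$;
\item $h\circ g_{r_n[k]}$ maps into $W_n$ for all $n\leq k$.
\end{enumerate}
For $n=k$, (3) follows from (2). For $j=0$ use the saturation of $W_0$.

Each step has the following form. We have $h$ on $\Phi(j)$, a set
$w\subseteq j$, and an extension $g'$ of $h\circ g_w$ which is free over
$h(\Phi(j))$, and both $h(\Phi(j))$ and $\ran g'$ lie in some $W_l$. By
$(\dagger)$ and Lemma \ref{free}(2), $h$ extends to $\Phi(j+1)$ with
$h\circ g_{w\cup\{j\}}=g'$. By saturation we may arrange that
$h(\Phi(j+1))\subseteq W_l$.

For $j=t_{n,k}$ take $w=r_n[k]$ and $l=k$, and use Lemma \ref{free}(3) to
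find $g'$ mapping into $W_n$. For $j=s_k$ take $w=r[k]$, $l=k+1$ and
$g'=\id_{B_{k+1}}$. This $g'$ is free over $h(\Phi(j))$ because
$h(\Phi(j))\subseteq W_k$. Conditions (1)--(3) now hold for block $k+1$.

Extend $h$ to an automorphism and put $a=h^{-1}(c)$. Let
$g=\bigcup_kg_{\{0,\dots,k-1\}}$, an embedding of $B$ into
$\Phi(\omega)$. Then $h\circ\Phi(r)\circ g=\id_B$, while
$h\circ\Phi(r_n)\circ g$ maps $B$ into $W_n$ and fixes $B_n$. By Claim
\ref{bounded}, $a\,\Phi(r)\not\equiv a\,\Phi(r_n)$. Finally
$r\rest n=r_n\rest n$.
\end{proof}

\begin{theorem}\label{tree}
Under the hypothesis of Lemma \ref{support}, $\K$ has a branching system
of some size $\mu$ with $2^\mu=2^{\mu_0}$.
\end{theorem}

\begin{proof}
Take $\mu$, $\Phi$ and $a$ from the lemma. Then $F(T)=\Phi(T^*)$ is a
system of size $\mu$ on trees, and $F(1)=\Phi(\omega)$. Let $N\geq F(1)$
have size $\mu$ and contain $a$. Theorem \ref{extension} gives a system
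$G$ extending $F$, and we regard $N$ as a submodel of $G(1)$. Let
$\bar b_k$ enumerate $\Phi(k)$.

For $x\in T$ define $p_x:\omega\to T^*$ by $p_x(j)=x|(j+1)$. Then
$\bar b_{x,k}$ enumerates $\Phi(p_x)\rest\Phi(k)$. So condition (1) of
Definition \ref{branching} holds.

Suppose that condition (2) fails for a pair $x<y$ with $d(x,y)=m$. Then it
fails for all such pairs. Let $T$ have order type $\mu_0^++1$, with $d=m$
between any two distinct points. Let $y$ be its last point and $c=a_y$.
For all $x<y$ we have $c\,\bar b_x\equiv a_y\bar b_y$, that is,
\begin{equation}\tag{$\sharp$}
c\,\Phi(p_x)\equiv a\,\id_{\Phi(\omega)} .
\end{equation}

The order $X=(T\setminus\{y\})^*$ consists of $m$ common nodes, followed
by a block of type $\omega$ for each $x<y$. By Fact \ref{basic}(3),
$\tp(c/\Phi(X))$ does not split over some $C$ of size at most $\mu_0$.
Choose a proper initial segment $X_0$ of $X$ which contains the $m$ common
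nodes and satisfies $C\leq\Phi(X_0)$. Choose $x<y$ whose block lies above
$X_0$.

Take $r,r'$ from Lemma \ref{support} with $r\rest m=r'\rest m$. For
$j\geq m$ both $p_x(r(j))$ and $p_x(r'(j))$ lie in the block of $x$. So the
map which fixes $X_0$ and sends each $p_x(r(j))$ to $p_x(r'(j))$ is order
preserving. Its image under $\Phi$ fixes $C$, so non-splitting gives
\[
c\,\Phi(p_x\circ r)\equiv c\,\Phi(p_x\circ r').
\]
By $(\sharp)$, $a\,\Phi(r)\equiv a\,\Phi(r')$. This contradicts the choice
of $r$ and $r'$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\bigskip
\section{Superstability as a Dividing Line}\label{s:dividing}

We now collect the results, assuming only Assumption \ref{global}. The
first theorem contains Theorem \ref{main1}.

\begin{theorem}[Dichotomy]\label{dichotomy}
Exactly one of the following holds.
\begin{itemize}
\item[(A)] $\K$ has a branching system of some size $\mu$ with
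$2^\mu<H_1$.
\item[(B)] $\K$ is stable, and $\kappa_\mu(\K)=\omega$ for every stability
cardinal $\mu\geq\beth_{H_1}$.
\end{itemize}
In case \textup{(A)}, whenever $H_1<\sigma\leq\lambda$ and $\sigma$ is
regular, $\K$ has $2^\sigma$ models of size $\lambda$, none of which
embeds into another.
\end{theorem}

\begin{proof}
Suppose (B) fails. If $\K$ is not stable, Proposition \ref{unstable}
gives (A). Otherwise fix $\mu_0$ and $\Lambda$ as before. As $H_1$ is a
strong limit, $2^{\mu_0}<H_1$ and $\Lambda^+<\beth_{H_1}$. There are a
stability cardinal $\mu\geq\beth_{H_1}$, a universal chain
$\langle M_n\mid n<\omega\rangle$ in $\K_\mu$, and a type over its union
which splits over every $M_n$.

The union of a universal chain of length $\Lambda^+$ in $\K_\mu$ is
$\Lambda^+$-saturated and has size $\mu$. So by Fact \ref{basic}(2) and
universality there are $\Lambda^+$-saturated $W_n$ with
$M_n\leq W_n\leq M_{n+1}$. Our type splits over $M_{n+1}$, hence over
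$W_n$. Theorem \ref{tree} gives (A).

Suppose (B) holds. Let $\lambda_0=2^{\beth_{H_1}}$ and
$\lambda_{n+1}=2^{\lambda_n}$. By Facts \ref{basic}(1) and \ref{transfer},
$\K$ is stable in $\sup_n\lambda_n$, which has cofinality $\omega$. By
Proposition \ref{unstab}, (A) fails.

The last assertion is Theorem \ref{many}.
\end{proof}

\begin{definition}
$\K$ is \emph{local at uncountable cofinalities} if a type over the union
of an increasing chain of uncountable cofinality is determined by its
restrictions to the models of the chain.
\end{definition}

This holds if $\K$ is \emph{$\aleph_0$-tame}, meaning that types are
determined by their restrictions to countable sets. In particular it
follows from Assumption \ref{global} when $\LS(\K)=\aleph_0$. So the next
corollary contains Theorem \ref{main2}. Its last step is the argument of
\cite[\S3]{Vy3}.

\begin{corollary}\label{final}
Suppose $\K$ is local at uncountable cofinalities. Then $\K$ is
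superstable if and only if it has no branching system. If it is not
superstable, then in every regular $\lambda>H_1$ it has $2^\lambda$
models, none of which embeds into another.
\end{corollary}

\begin{proof}
A superstable class has no branching system, by Fact \ref{transfer} and
Proposition \ref{unstab}. By Theorem \ref{dichotomy} it remains to show
that (B) implies superstability.

Fix a stability cardinal $\mu\geq\beth_{H_1}$. It is enough to treat a
universal chain $\langle M_i\mid i<\kappa\rangle$ in $\K_\mu$ with
$\kappa\leq\mu$ regular and uncountable. Let $p$ be a type over its union
$M$. For each $\delta<\kappa$ of cofinality $\omega$, (B) gives
$i(\delta)<\delta$ such that $p\rest\bigcup_{j<\delta}M_j$ does not split
over $M_{i(\delta)}$. By Fodor's lemma there is one $i$ such that
$p\rest M_j$ does not split over $M_i$ for every $j>i$.

By Fact \ref{basic}(4), $p\rest M_{i+1}$ has an extension $q$ to $M$ which
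does not split over $M_i$, and $q\rest M_j=p\rest M_j$ for all $j>i$.
Locality gives $p=q$.
\end{proof}

\begin{remark}
Amalgamation is used throughout Section \ref{s:extension}. We therefore do
not remove the Ramsey cardinal from the theorem of \cite{GrSh} for
arbitrary infinitary sentences.
\end{remark}

Our arguments leave two cases open.

\begin{question}
In case \textup{(A)}, does $\K$ have $2^\lambda$ models in every
sufficiently large singular $\lambda$?
\end{question}

\begin{question}
Can the locality hypothesis be omitted from the second assertion of
Corollary \ref{final}? By Theorem \ref{dichotomy}, a counterexample would
be stable, and in all large stability cardinals it would have local
character at $\omega$ but fail it at some uncountable cofinality.
\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
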